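# Exact determination of the polaron binding energy at arbitrary bandwidth from the high-energy wing of the IR absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polaron binding energy in AMnO₃ has been inferred from a photoinduced midinfrared peak, using a line shape valid only for vanishing hopping. We prove a relation between absorption and binding energy that holds for every hopping $t$, coupling strength and dimension. At zero temperature the exponential moments of the absorption equal $C\exp[\Phi(s)-\Delta s]$, with a relative error exponentially small in $s$. Here $\Phi$ is the Franck-Condon function of an immobile carrier and $\Delta$ is the exact energy gained by delocalization. The result covers the Holstein polaron, the anti-Jahn-Teller polaron with frozen orbital order, and a class of dispersive phonons. One uncalibrated spectrum therefore determines the coupling at each phonon frequency and, for on-site coupling, the binding energy and $t$. For a single phonon frequency $\omega_0$ the wing splits into sharp lines at $n\omega_0+\Delta$, however wide the band is. The published manganite spectra do not resolve this wing, and for them we give only a perturbative estimate.

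---

In perovskite manganites the Curie temperature falls and the magnetoresistance grows when the A-site radius $\langle r_A\rangle$ is reduced [1]. Bending of the Mn-O-Mn bonds lowers the hopping $t$ [1], but a stronger electron-phonon (EP) coupling would also narrow the band [2]. Separating the two effects requires a measure of the coupling that is independent of $t$. Mertelj *et al.* [3] fitted the photoinduced absorption of LaMnO₃ (LMO) and NdMnO₃ (NMO) to the Gaussian small-polaron line [4]. They obtained binding energies of 0.34 and 0.49 eV and attributed the difference to a 20% increase of the coupling constant $g$. Hopping was excluded using a second-order formula for the ground-state energy.

That line shape is, however, a $t\to0$ limit [4,5]. At finite $t$ the binding energy grows, whereas dynamical mean-field theory shows that the peak moves *down* [6]. The corrections need not be small: in a model of the anti-Jahn-Teller polaron in LMO, delocalization contributes 0.39 eV [7,8]. Spectra at finite $t$ have been calculated for given parameters, numerically or approximately [6,9,10]. Among exact relations, the $f$-sum rule gives the kinetic energy and needs an absolute scale. The ground-state theorem for the Fröhlich polaron [11] needs absolute spectra at all couplings between zero and the physical one. To our knowledge no exact way of obtaining the binding energy from a single line shape has been given.

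Here we show that the high-energy wing of the line provides one. Absorption in the wing involves lattice displacements so large that they immobilize the carrier at any fixed $t$. The hopping survives only through the energy needed to immobilize it, which is exactly the hopping contribution to the binding energy.

We consider one carrier on a hypercubic lattice of any dimension, with $z$ nearest-neighbour vectors $\delta$, hopping $t>0$ and $\hbar=1$. It couples linearly to harmonic phonons with $0<\omega_{\min}\le\omega_q\le\omega_{\max}$, where $q$ includes the branch index. A carrier fixed at site $x$ displaces the oscillators by a real vector $v_x=U_xv$ of the one-phonon space, with $0<|v|^2=\sum_qg_q^2<\infty$. The translations $U_x$ commute with the frequency operator $\hat\omega$. Put

$$H_x=\sum_q\omega_qb_q^\dagger b_q-b^\dagger(\hat\omega v_x)-b(\hat\omega v_x).$$

At zero total momentum the Hamiltonian and the current along $\delta_1$ are

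$$H=H_0-t\sum_\delta T_\delta,\qquad J=it\,(T_{\delta_1}-T_{-\delta_1}),$$

where $T_\delta$ translates the phonons. The ground state $\psi$ has energy $E=-(E_p+\Delta)$, with $E_p=v\cdot\hat\omega v$. The binding energy measured from the band centre is $E_p+\Delta$. This is the quantity that Ref. [3] approximates to second order in $t$.

Taking the absorption coefficient $\alpha(\Omega)$ proportional to the optical conductivity, the Kubo formula at zero temperature gives

$$Z(s)\equiv\langle J\psi|e^{s(H-E)}|J\psi\rangle\ \propto\ \int_0^\infty\Omega\,\alpha(\Omega)\,e^{s\Omega}\,d\Omega. \tag{1}$$

The constant of proportionality, which contains the unknown photocarrier density, will not be needed.

The coupling enters through

$$G_x(u)=v_0\cdot e^{u\hat\omega}v_x=\sum_qg_q^2\cos(q\cdot x)\,e^{u\omega_q},\qquad K_x=G_x'',\qquad |K_x|\le K_0 .$$

We take $G_\delta$ to be the same for all $\delta$ and define

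$$\Phi(s)=2\sum_qg_q^2(1-\cos q\cdot\delta)(e^{s\omega_q}-1)\equiv\int(e^{s\omega}-1)\,\nu(d\omega). \tag{2}$$

The measure $\nu$ is the Huang-Rhys factor for one hop, resolved in frequency. Truncating $\Phi$ at order $s^2$ gives the Gaussian used in Ref. [3]. We assume one of two conditions.

**(A)** $K_\delta(u)\le K_x(u)\le0$ for all $x\ne0$ and all real $u$.

**(B)** There are $c,\gamma,u_0>0$ such that, for $u\ge u_0$, $K_0(u)-K_x(u)\ge ce^{\gamma u}$ if $x\ne0$, and $K_x(u)-K_\delta(u)\ge ce^{\gamma u}$ if $|x|\neq1$.

Under (A) we set $\gamma=\omega_{\min}$. Under (B) we may assume $\gamma\le\omega_{\min}$.

Condition (A) holds for on-site coupling ($K_x=0$ for $x\neq0$) with any distribution of frequencies, and hence for the Holstein model. It also holds for the anti-Jahn-Teller hole of Refs. [7,8] if the orbital order is frozen and the hole moves in a ferromagnetic plane. That hole pulls on three pairs of Einstein oxygens with forces in the ratio $(1+\sqrt3/2):(1-\sqrt3/2):1$, the first two being interchanged between the sublattices. Neighbours pull their shared oxygen in opposite directions, so $K_\delta=-K_0/36$, and $K_x=0$ at larger distances. Only the products $v_x\cdot v_y$ matter, and they are translation invariant. Condition (B) is verified below for dispersive phonons whose highest frequency lies at the zone corner.

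Our results are the following.

**(I)** *Under (A) or (B), for every $t>0$ there is a constant $0<C<\infty$ such that, as $s\to\infty$,*

$$Z(s)=C\,e^{\Phi(s)-\Delta s}\left[1+O(e^{-\gamma s/4})\right]. \tag{3}$$

**(II)** *Within this class, the absorption known up to a constant factor determines $\nu$ and $\Delta$ uniquely. For on-site coupling on a given lattice it also determines $t$ and the binding energy $\frac12\int\omega\,\nu(d\omega)+\Delta$. In the Holstein model, where $E_p=g^2\omega_0$,*

$$\omega_0=\lim_{s\to\infty}\frac{\ln\ln Z}{s},\qquad 2g^2=\lim_{s\to\infty}e^{-s\omega_0}\ln Z,\qquad \Delta=\lim_{s\to\infty}\frac{2g^2e^{s\omega_0}-\ln Z}{s}. \tag{4}$$

**(III)** *If in addition all $\omega_q=\omega_0$, then for every $\epsilon>0$ the fraction of the weighted spectrum $\Omega\alpha(\Omega)e^{s\Omega}$ lying within $\epsilon$ of the energies $n\omega_0+\Delta$, with $n$ an integer, tends to one as $s\to\infty$.*

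The proof starts from Feynman's path representation [12]. Throughout, constants may depend on the model but not on $s$. For real $f$ let $|f\rangle=e^{b^\dagger(f)}|0\rangle$, so that $\langle f'|f\rangle=e^{f'\cdot f}$. For either sign of $\tau$,

$$e^{-\tau H_x}|f\rangle=e^{\tau E_p+v_x\cdot(1-e^{-\tau\hat\omega})(f-v_x)}\,\big|v_x+e^{-\tau\hat\omega}(f-v_x)\big\rangle. \tag{5}$$

Thus the amplitude obeys $\dot f=\hat\omega(v_x-f)$, and the logarithm of the prefactor grows at the rate $v_x\cdot\hat\omega f$.

Expanding $e^{-\ell H}$ in $t$ and moving the translations to one side gives a sum over lattice paths $x(\tau)$. A path with $n$ hops has weight $t^n$, and sums over paths include integration over the hop times. The paths of duration $\ell$ from a given site have total weight $e^{zt\ell}$. Acting on the vacuum, a path produces the factor $e^A$, with

$$A=\iint_{\tau\text{ before }\tau'}K_{x(\tau')-x(\tau)}(\tau-\tau')\,d\tau\,d\tau', \tag{6}$$

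and the amplitude $\int_0^\ell\hat\omega e^{-(\ell-\tau)\hat\omega}v_{x(\tau)}d\tau$. Since $|K_x|\le K_0$, this amplitude has norm at most $|v|$.

We first represent the ground state, by known arguments [13,14]. Let $N(\ell)=\langle0|e^{-\ell H}|0\rangle$. Cutting a path in two changes $A$ by at most $|v|^2$, so $e^{|v|^2}N$ is submultiplicative. Replacing the vacuum by $|f\rangle$ changes each term by a bounded factor, and these vectors span the space, so $N$ grows at the rate $-E$. Hence $e^{\ell E}N(\ell)\ge e^{-|v|^2}$, and $H$ has a ground state that overlaps the vacuum. It is unique because $e^{-\ell H}$ improves positivity in the oscillator coordinates.

The vectors $e^{-\ell(H-E)}|0\rangle$ converge to a positive multiple of $\psi$. They are positive mixtures of $|f\rangle$ with $|f|\le|v|$ and total mass at most one. This ball is weakly compact and $\langle f'|f\rangle$ is weakly continuous in $f$, so

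$$\psi=\int m(df)\,|f\rangle,\qquad|f|\le|v|, \tag{7}$$

for a finite positive measure $m$.

Now insert $\psi=e^{-s(H-E)}\psi$ on both sides of (1) and expand all three exponentials. A term is specified by two signs $\eta,\eta'$ from the currents and three paths on $[0,s]$. The path $Y$ comes from $e^{+sH}$ and has $Y(0)=0$. The paths $X$ and $X'$ come from the ket and the bra. Their times are counted away from the currents, so that $X(0)=\eta\delta_1$ and $X'(0)=Y(s)+\eta'\delta_1$. With $n$ hops in all, of which $n_Y$ lie on $Y$,

$$Z(s)=t^2e^{sE}\iint m(df)\,m(df')\sum\eta\eta'(-1)^{n_Y}\,t^n\,e^{A+R}. \tag{8}$$

Here $A$ is (6) on a contour that runs from $-s$ to $0$ along $X$, back to $-s$ along $Y$, and again to $0$ along $X'$. The term $R$ collects the seven products that contain $f$ or $f'$. Because the contour stays in $[-s,0]$, each is at most $|v|^2$ in modulus.

The expansion of the growing exponential is legitimate. For an imaginary exponent it converges in norm, since the hopping is bounded. The resulting sum is an entire function of that exponent, since $\hat\omega$ and $f$ are bounded. A finite measure whose Fourier transform extends to an entire function has all its exponential moments given by that extension [15].

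For constant paths with $X=X'$ adjacent to $Y$, direct integration gives

$$A_0=2G_0(s)-2G_\delta(s)+E_ps+O(1)=\Phi(s)+E_ps+O(1).$$

In general $D=A_0-A$ is a sum of six terms. Three of them are

$$\begin{aligned}
D_{YY}&=\iint_{u<u'}\big[K_0-K_{Y(u')-Y(u)}\big](u'-u)\,du\,du',\\
D_{XX'}&=\iint\big[K_0-K_{X(\tau)-X'(\tau')}\big](s-\tau-\tau')\,d\tau\,d\tau',\\
D_{XY}&=\iint\big[K_{X(\tau)-Y(u)}-K_\delta\big](u-\tau)\,d\tau\,du .
\end{aligned}$$

The terms $D_{XX}$ and $D_{X'X'}$ have the form of $D_{YY}$ with the argument reversed. The term $D_{X'Y}$ has the form of $D_{XY}$ with argument $s-u-\tau$. Any set of triples therefore contributes to (8), in modulus, at most

$$\text{const}\times e^{\Phi(s)-\Delta s}\sum t^ne^{-D}. \tag{9}$$

Let $k(u)=ce^{\gamma u}$ for $u\ge u_0$ and $k(u)=0$ otherwise, with $c=K_0(0)$ and $u_0=0$ in case (A). In both cases $K_0-K_x\ge k$ for $x\ne0$, and the four terms other than $D_{XY}$ and $D_{X'Y}$ are nonnegative. Under (A) these two mixed terms are nonnegative as well, and we put $C_1=0$. Under (B) their integrands vanish when the two sites are neighbours. Otherwise they are at least $k$ for arguments above $u_0$, and at least $-2K_0$ below it. With $C_1=2\int_{-\infty}^{u_0}K_0$, each mixed term is at least $-C_1s$.

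We next show that the paths must stay near definite sites. Let $p$ and $p'$ be the distributions of the time spent at each site during two unit intervals. If $\sum_xp_xp'_x>\frac12$, some site $b$ has $p_b>\frac12$. Then $p'_b>\frac12$ too, because

$$\sum_xp_xp'_x\le p_bp'_b+(1-p_b)(1-p'_b)=\tfrac12+2(p_b-\tfrac12)(p'_b-\tfrac12).$$

Apply this to $Y$ on $[0,1]$ and $[s-1,s]$, and to $X$ and $X'$ on $[0,1]$. Call a triple *regular* if both overlaps exceed $\frac12$ and, in case (B), the resulting sites $b$ (for $Y$) and $a$ (for $X,X'$) are neighbours.

For any other triple, these unit intervals in $D_{YY}$, $D_{XX'}$ or $D_{XY}$ give $D\ge\frac14k(s-2)-2C_1s$. The total weight of all triples is $4e^{3zts}$. The irregular ones thus contribute to the sum in (9) less than any exponential of $-s$.

For a regular triple, restrict one time variable to the part of a unit interval spent at $a$ or $b$. In $D_{XX'}$ we do this for $X$ and for $X'$ in turn. In $D_{YY}$ we pair each half of $[0,s]$ with the opposite end. Averaging the two bounds in each case gives

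$$D\ge\int_0^sV(\tau)\big(\mathbf 1_{X(\tau)\ne a}+\mathbf 1_{X'(\tau)\ne a}\big)d\tau+V_Y\int_0^s\mathbf 1_{Y(u)\ne b}\,du, \tag{10}$$

$$V(\tau)=\tfrac14k(s-1-\tau)-C_1,\qquad V_Y=\tfrac14k(s/2-1)-2C_1 .$$

The $C_1$ terms bound the negative parts of $D_{XY}$ and $D_{X'Y}$, whose integrands vanish when $X$ or $X'$ is at $a$ and $Y$ is at $b$.

Each path is now a walk that pays a penalty for being away from one site. Consider first a constant penalty $V\ge2zt$ over a duration $\ell$, and put $\zeta=zt/(V-zt)$. Sum over the paths from a given site and over all sites $b$ that they visit, decomposing each path as follows:

- The stretch before the first arrival at $b$ contributes at most $1+zt\int_0^\infty e^{(zt-V)y}dy=1+\zeta$.
- A completed excursion from $b$ contributes at most $zt\zeta$ per unit starting time, so all of them give at most $e^{zt\zeta\ell}$.
- A last, unfinished excursion contributes at most $1+\zeta$.

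The constant path contributes 1, so the others contribute at most

$$(1+\zeta)^2e^{zt\zeta\ell}-1=O(\ell/V)\qquad(1\le\ell\le V). \tag{11}$$

For fixed $b$ and an arbitrary starting site, the paths that never reach $b$ add $e^{(zt-V)\ell}$. A unit interval therefore costs a factor at most $1+O(1/V)$.

Choose $L$ with $2s/3\le L\le5s/6$. On $[L,s]$ the penalty $V(\tau)$ grows geometrically away from $\tau=s$, so the product of these unit-interval factors is bounded. The last stretch, where $V$ may be small or negative, has bounded length and gives a bounded factor. On $[0,L]$ we use (11) with $V(L)$, which is of order $e^{\gamma(s-L)}$.

It follows that the sum over $X$ and $a$ is bounded, and that its part with a hop in $[0,L]$ is $O(se^{-\gamma(s-L)})$. The same holds for $X'$. Likewise the nonconstant $Y$ give $O(se^{-\gamma s/2})$.

The remaining regular triples have $Y$ constant and $X=X'$ constant on $[0,L]$. This forces $\eta=\eta'$, so *they all enter (8) with a positive sign*. Summing over $X$ and $X'$ on $[L,s]$ restores $\psi$, and we obtain

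$$Z(s)=Z_L+O\big(se^{-\gamma(s-L)}\big)\,e^{\Phi(s)-\Delta s},\qquad Z_L=O\big(e^{\Phi(s)-\Delta s}\big), \tag{12}$$

$$Z_L=t^2\sum_\eta\big\|e^{s(H_0-E)/2}\,T_{\eta\delta_1}\,e^{-L(H_0-E)}\psi\big\|^2 .$$

The quantity $Z_L$ follows from (5). Write $f=v+\beta$, $\tilde m=e^{v\cdot\beta}m$ and $\beta_L=e^{-L\hat\omega}\beta$, and note that $|\beta|\le2|v|$. Then

$$e^{-L(H_0-E)}\psi=e^{-\Delta L}\int\tilde m(d\beta)\,e^{-v\cdot\beta_L}\,|v+\beta_L\rangle. \tag{13}$$

The translation turns $|v+\beta_L\rangle$ into $|v+y\rangle$, where $y=U_{\eta\delta_1}(h+\beta_L)$ and $h=v_0-v_{-\eta\delta_1}$. Also

$$\langle v+y'|e^{s(H_0-E)}|v+y\rangle=\exp\big[\Delta s+|v|^2+v\cdot(y+y')+y'\cdot e^{s\hat\omega}y\big].$$

Here $v\cdot y=-|h|^2/2+O(e^{-\gamma L})$, and

$$y'\cdot e^{s\hat\omega}y=\Phi(s)+|h|^2+h\cdot e^{(s-L)\hat\omega}(\beta+\beta')+O(e^{-\gamma(2L-s)}).$$

The integrals over $\beta$ and $\beta'$ factorize, giving

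$$Z_L=e^{\Phi(s)-\Delta s}\,P(s-L)\,\big[1+O(e^{-\gamma s/3})\big], \tag{14}$$

$$P(\lambda)=t^2e^{|v|^2}\sum_\eta F_\eta(\lambda)^2,\qquad F_\eta(\lambda)=e^{\Delta\lambda}\int\tilde m(d\beta)\,\exp\big(h\cdot e^{\lambda\hat\omega}\beta\big).$$

The function $P$ is nondecreasing. To see this, project $\psi=e^{-\ell(H-E)}\psi$ on $\langle v+e^{\lambda\hat\omega}h|$. Every path contributes positively, and keeping only the path without hops, Eq. (13), gives $F_\eta(\lambda)\ge F_\eta(\lambda-\ell)$. By (12) and (14), $P$ is bounded. It therefore has a finite limit $C\ge P(0)>0$.

Comparing $L=2s/3$ with $L=5s/6$ at $s=6\lambda$ gives $P(2\lambda)-P(\lambda)=O(\lambda e^{-\gamma\lambda})$. Summing over $\lambda,2\lambda,4\lambda,\dots$ gives the same bound for $C-P(\lambda)$. With $L=2s/3$ the total relative error is $O(se^{-\gamma s/3})$, which proves (I).

To prove (II), suppose that two models have proportional spectra, and let $r(s)=\int e^{s\omega}(\nu_1-\nu_2)(d\omega)$. This is an entire function of exponential type, bounded for $\mathrm{Re}\,s\le0$. By (3) it is $O(s)$ on the positive axis. The Phragmén-Lindelöf principle in the two right quadrants shows that $r(s)/(1+s)$ is bounded there, so $r$ is affine by Liouville's theorem. Since $r\to0$ as $s\to-\infty$, it vanishes. Hence $\nu_1=\nu_2$, and (3) then gives $\Delta_1=\Delta_2$.

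For on-site coupling $\nu$ fixes $G_0$, and with it $E_p$ and the function $\Delta(t)$. This function is convex and vanishes at $t=0$. The trial state $|v\rangle$ shows that it is positive for $t>0$. It is therefore strictly increasing, and $\Delta$ fixes $t$. The limits (4) follow directly from (3). For the frozen-orbital anti-Jahn-Teller polaron the same argument applies with $E_p=\frac{18}{37}\int\omega\,\nu(d\omega)$.

For (III), take $L=2s/3$ and put

$$\chi=e^{s(H-E)/2}J\psi,\qquad\chi_0=e^{s(H_0-E)/2}Je^{-L(H_0-E)}\psi .$$

The expansion of $\|\chi-\chi_0\|^2$ contains only triples with a hop in $Y$, or in $X$ or $X'$ on $[0,L]$. It is therefore $o(\|\chi\|^2)$. By (13), each of the two terms of $\chi_0$ is, apart from a phase, a positive mixture of coherent states. Their amplitudes are $v+\rho w+O(e^{-s\omega_0/6})$, where $\rho=e^{s\omega_0/2}$ and $w=v_{\eta\delta_1}-v_0$. So, up to an error vanishing in norm, $\chi/\|\chi\|$ is a combination with bounded coefficients of the two normalized states $\xi\propto|v+\rho w\rangle$.

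Let $W(f)$ be the unitary displacement operator and $h_\delta=v_0-v_{-\delta}$. Commuting the displacements gives

$$e^{iuH_0}T_\delta e^{-iuH_0}\xi=W(v)T_\delta W(\rho w)\;e^{\pm2i\rho\,(w\cdot h_\delta)\sin\omega_0u}\;W(e^{i\omega_0u}h_\delta)|0\rangle .$$

Under (A) or (B),

$$w\cdot h_\delta=2G_\delta(0)-G_0(0)-G_{\eta\delta_1+\delta}(0)<0$$

for every $\delta$. The phase thus oscillates ever faster as $s\to\infty$, with only isolated stationary points. With $B(u)=t\sum_\delta e^{iuH_0}T_\delta e^{-iuH_0}$, the Riemann-Lebesgue lemma gives $\int_0^uB(u')\xi\,du'\to0$, uniformly for $u\le\theta=2\pi/\omega_0$.

The unitary $Q(u)=e^{iuH}e^{-iuH_0}$ obeys $Q'=-iQB$. One integration by parts gives

$$\|(Q(\theta)-1)\xi\|\le(1+zt\theta)\sup_{u\le\theta}\Big\|\int_0^uB(u')\xi\,du'\Big\|\to0 .$$

Since $e^{-i\theta(H_0-E)}=e^{-i\theta\Delta}$, the average of $\cos[\theta(\Omega-\Delta)]$ over the weighted spectrum tends to one, which proves (III). The mechanism is dynamic localization [16], with the emitted phonons as the driving field.

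It remains to verify (B) for dispersive phonons. Assume cubic symmetry. Let $\omega_{\max}$ be reached quadratically by a single smooth branch, only at $q_0=(\pi,\dots,\pi)$, where the coupling is continuous and nonzero. The lower branches are arbitrary. Then $K_x/K_0=(-1)^{\sum_jx_j}\varphi_u(x)$, where $\varphi_u$ is the characteristic function of $q-q_0$ under the weight $g_q^2\omega_q^2e^{u\omega_q}$.

By Laplace's method $\sqrt u\,(q-q_0)$ tends to an isotropic Gaussian of some variance $\sigma_0^2$ per component, in total variation and in its first four moments. Uniformly in $x$, therefore,

$$\varphi_u(x)=e^{-\sigma_0^2x^2/2u}+o(1),\qquad 1-\varphi_u(x)=\frac{\sigma_0^2x^2}{2u}\big[1+O(x^2/u)+o(1)\big].$$

Use the second form for small $x^2/u$ and the first otherwise. For large $u$ this gives $\varphi_u\ge-\frac14$, and $1-\varphi_u(x)\ge\frac32[1-\varphi_u(\delta)]$ whenever $x^2\ge2$. Both differences in (B) then exceed a constant times $K_0(u)/u$, which grows as $e^{u\omega_{\max}}$ up to a power.

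These results do not by themselves yield new numbers for LMO and NMO. The weight $e^{s\Omega}$ selects photon energies near $\Phi'(s)$. With the parameters of Ref. [3], already $e^{s\omega_0}=2$ corresponds to 1.4 and 2.0 eV, where a Poisson band has fallen by about three and four orders of magnitude. Orbital excitations, which our model omits, also absorb there [8]. We have not proved stability of the inversion against noise.

For the peak itself we can offer *an expansion, not a theorem*. Take the Holstein model with $\omega_0,t\ll E_p$. The carrier sits in its static self-consistent well with amplitude $t/2E_p$ on each neighbour, at the level $-2E_p+O(t^4)$. The current transfers it to an odd combination of two neighbours, each accompanied by an amplitude $t/2E_p$ on $z-1$ further sites. This state has kinetic energy $-(z-1)t^2/E_p$, potential energy $-t^2/2E_p$ and energy variance $(z-1)t^2$. Adding the zero-point width, the mean and variance of $\Omega\alpha(\Omega)$ are

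$$M\simeq2E_p-(2z-1)\frac{t^2}{2E_p},\qquad\sigma^2\simeq2E_p\omega_0+(z-1)t^2. \tag{15}$$

A smaller $t$ thus *raises* the peak, as in Ref. [6], and the sign argument of Ref. [3] does not exclude a hopping effect. The width does limit it. The fit gives $M=2E_{pol}$ and $\sigma^2=M\omega_{ph}$, so $(z-1)t^2\le\sigma^2$ implies, to this order,

$$E_{pol}\le E_p\le E_{pol}+\frac{2z-1}{2z-2}\,\omega_{ph}. \tag{16}$$

The resulting ranges are listed in Table I. They correspond to an increase of $E_p$ between about 27% and 58% from LMO to NMO, provided that $t\ll E_p$ and that the fit captures the full variance.

In conclusion, the high-energy wing of the polaron absorption obeys the exact law (3) at every hopping and coupling strength in the models considered. Its leading term gives the EP coupling with no dependence on $t$, and the next term gives the delocalization energy to all orders in $t$. The two mechanisms proposed for the band narrowing with decreasing $\langle r_A\rangle$ are thus separable in principle from one line shape per compound. Within the expansion (15), the existing data support an increase of the coupling.

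**Table I.** Fit parameters of Ref. [3] and the range of $E_p$ given by the perturbative estimate (16) with $z=4$.

| Sample | $E_{pol}$ (eV) | $\omega_{ph}$ (cm⁻¹) | $E_p$ (eV) |
|---|---|---|---|
| LMO | 0.34 | 310 | 0.34–0.385 |
| NMO | 0.49 | 330 | 0.49–0.538 |

---

[1] H. Y. Hwang, S.-W. Cheong, P. G. Radaelli, M. Marezio and B. Batlogg, Phys. Rev. Lett. **75**, 914 (1995).

[2] A. J. Millis, B. I. Shraiman and R. Mueller, Phys. Rev. Lett. **77**, 175 (1996).

[3] T. Mertelj, M. Hrovat, D. Kuščer and D. Mihailovic, arXiv:cond-mat/0005088.

[4] D. Emin, Phys. Rev. B **48**, 13691 (1993).

[5] H. G. Reik and D. Heese, J. Phys. Chem. Solids **28**, 581 (1967).

[6] S. Fratini and S. Ciuchi, Phys. Rev. B **74**, 075101 (2006).

[7] P. B. Allen and V. Perebeinos, Phys. Rev. B **60**, 10747 (1999).

[8] Y.-R. Chen, V. Perebeinos and P. B. Allen, Phys. Rev. B **65**, 205207 (2002).

[9] G. Schubert, G. Wellein, A. Weiße, A. Alvermann and H. Fehske, Phys. Rev. B **72**, 104304 (2005).

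[10] G. L. Goodvin, A. S. Mishchenko and M. Berciu, Phys. Rev. Lett. **107**, 076403 (2011).

[11] L. F. Lemmens, J. De Sitter and J. T. Devreese, Phys. Rev. B **8**, 2717 (1973).

[12] R. P. Feynman, Phys. Rev. **97**, 660 (1955); R. P. Feynman and F. L. Vernon, Ann. Phys. (N.Y.) **24**, 118 (1963).

[13] V. Betz, F. Hiroshima, J. Lőrinczi, R. A. Minlos and H. Spohn, Rev. Math. Phys. **14**, 173 (2002). That work uses path mixtures of coherent states to bound the tail of the ground-state boson number in the Nelson model.

[14] D. M. Fröhlich and B. Hinrichs, arXiv:2605.11725, where the submultiplicativity argument is used for the spin-boson model.

[15] E. Lukacs, *Characteristic Functions*, 2nd ed. (Griffin, London, 1970), Chap. 7.

[16] D. H. Dunlap and V. M. Kenkre, Phys. Rev. B **34**, 3625 (1986).
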